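\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Partial regularity for bounded minimizers of a class of vectorial functionals under $(p,q)$-growth conditions with no bound on the gap}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study locally bounded, vector valued local minimizers of
$$\mathcal F(w,\Omega)=\int_\Omega F(Dw(x))\,dx,$$
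where $F$ has positive definite Hessian, satisfies $(p,q)$-growth conditions, and is invariant under orthogonal transformations of the target up to a lower order error. We show that they are of class $C^{1,\alpha}$ on an open set of full measure, whatever the values of $p$ and $q$. Neither a doubling condition nor an upper bound on $D^2F$ is required. If $F$ is $p$-elliptic, the singular set has Hausdorff dimension at most $n-p/q$.\\
For integrands of splitting type we also obtain higher differentiability for arbitrary exponents, which improves the bound on the dimension to $n-2$.
\end{abstract}

\bigskip
{\footnotesize \emph{Mathematics Subject Classification}. 35J47; 35J50; 49N60.}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded, and let $N\ge1$. This paper is about the partial regularity of local minimizers of
\begin{equation}\label{energy}
\mathcal F(w,\Omega)=\int_\Omega F(Dw(x))\,dx,\qquad w:\Omega\to\R^N,
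\end{equation}
where $F:\R^{N\times n}\to[0,\infty)$ is convex. By a local minimizer we mean a map $u\in W^{1,1}_\loc(\Omega,\R^N)$ with $F(Du)\in L^1_\loc(\Omega)$ such that $\mathcal F(u,\supp\psi)\le\mathcal F(u+\psi,\supp\psi)$ for all compactly supported $\psi\in W^{1,1}(\Omega,\R^N)$. Its \emph{singular set} $\Sigma_u$ is the complement in $\Omega$ of the largest open set on which $u$ is of class $C^{1,\alpha}_\loc$ for every $\alpha\in(0,1)$. We work with the following two conditions, in which $L\ge1$ is a constant.
\begin{itemize}
\item For some exponent $q\ge1$ and all $\xi\in\R^{N\times n}$,
\begin{equation}\label{F1}
L^{-1}|\xi|-L\le F(\xi)\le L(1+|\xi|)^q.
\end{equation}
\item For some $\beta\in[0,1)$, all $\xi\in\R^{N\times n}$ and all orthogonal matrices $Q\in O(N)$,
\begin{equation}\label{F2}
F(Q\xi)\le F(\xi)+L\left(1+F(\xi)\right)^\beta .
\end{equation}
\end{itemize}
Condition \eqref{F2} puts no restriction on the anisotropy with respect to the directions of $\R^n$. It holds for every integrand $F_0$ that depends only on $\xi^T\xi$, and for every sum $F_0+f$ with $0\le f\le c(1+F_0)^\beta$. The model case is
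\begin{equation}\label{model}
\int_\Omega\Big[\left(1+|Dw|^2\right)^{\frac p2}+\sum_{i=1}^n\left(1+|\partial_iw|^2\right)^{\frac{p_i}2}\Big]dx,\qquad p,p_1,\dots,p_n>1 .
\end{equation}

When $F$ is bounded above and below by the same power of $|\xi|$, partial regularity is classical, see \cite{Ev,AG,Giu}. If the lower exponent $p$ is much smaller than $q$, the examples of Giaquinta \cite{Gia} and Marcellini \cite{Mar} show that local minimizers can be unbounded. The theory has therefore been developed under bounds on the gap between $p$ and $q$, for which we refer to the survey \cite{Min}.

Acerbi and Fusco \cite{AF94} proved partial regularity for functionals like \eqref{model} when the largest exponent is below the Sobolev conjugate of the harmonic mean of the exponents. General convex integrands were treated by Passarelli di Napoli and Siepe \cite{PS} for $q<\min\{p+1,\frac{np}{n-1}\}$, by Bildhauer and Fuchs \cite{BF01} for $\frac qp<1+\frac2n$, and by Sch\"affner \cite{Sch} for $\frac qp<1+\frac2{n-1}$, $p\ge2$, $n\ge3$. See \cite{GK} for quasiconvex integrands and \cite{DKK} for integrands of Legendre type.

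For locally bounded minimizers one expects more. This class is natural for \eqref{model}, since it contains the solutions of all Dirichlet problems with bounded data. Bildhauer and Fuchs studied it for integrands with the convex hull property in \cite{BF02}, again under a bound on $q$, and for integrands of splitting type in \cite{BF07b}, where partial regularity is obtained if
$$2\le p\le q\le\min\Big\{p+2,\frac{np}{n-2}\Big\}.$$
In the scalar case, bounded minimizers of splitting functionals with exponents at least $2$ are regular with no bound on the gap \cite{BFZ,BB}. As far as we know, it has remained open whether any bound on the gap is needed for the partial regularity of bounded vectorial minimizers, even for \eqref{model}. Our first result shows that none is needed in the whole class \eqref{F1}--\eqref{F2}.

\begin{thm}\label{thm1}
Let $F$ be convex and satisfy \eqref{F1} and \eqref{F2}. Let $U\subset\R^{N\times n}$ be an open set on which $F$ is of class $C^2$ and $D^2F$ is positive definite. If $u\in L^\infty_\loc(\Omega,\R^N)$ is a local minimizer of \eqref{energy}, then
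$$\left|\Sigma_u\cap\{x\in\Omega: Du(x)\in U\}\right|=0 .$$
In particular, if $U=\R^{N\times n}$, then $u$ is of class $C^{1,\alpha}_\loc$, for every $\alpha<1$, on an open set of full measure.
\end{thm}

The exponent $q$ is arbitrary. Moreover, $F$ need not split into blocks or satisfy $F(2\xi)\le c(1+F(\xi))$. Singular points do occur under these assumptions (Remark \ref{sharp}). With quantified ellipticity we can estimate how many there are, again for every gap.

\begin{thm}\label{thm2}
Let $F\in C^2(\R^{N\times n})$ satisfy \eqref{F1}, \eqref{F2} and
\begin{equation}\label{F3}
\langle D^2F(\xi)\xi',\xi'\rangle\ge\nu\left(1+|\xi|^2\right)^{\frac{p-2}2}|\xi'|^2\qquad\text{for all }\xi,\xi'\in\R^{N\times n},
\end{equation}
with $\nu>0$ and $1<p\le q$. If $u\in L^\infty_\loc(\Omega,\R^N)$ is a local minimizer of \eqref{energy}, then
$$\dim_{\mathcal H}\Sigma_u\le n-\frac pq .$$
\end{thm}

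Under standard growth the singular set has dimension at most $n-2$, because minimizers have second derivatives. Our last goal is to recover both facts for integrands of splitting type,
\begin{equation}\label{split}
F(\xi)=\sum_{j=1}^kf_j(\xi P_j).
\end{equation}
Here $P_1,\dots,P_k$ are orthogonal projections of $\R^n$ whose ranges span $\R^n$. The functions $f_j\in C^1(\R^{N\times n})$ are non-negative and satisfy, for all $\xi,\xi'\in\R^{N\times n}$,
\begin{align}
\langle Df_j(\xi)-Df_j(\xi'),\xi-\xi'\rangle&\ge\nu\left(\mu_j^2+|\xi|^2+|\xi'|^2\right)^{\frac{p_j-2}2}|\xi-\xi'|^2,\label{S1}\\
|Df_j(\xi)-Df_j(\xi')|&\le L\left(\mu_j^2+|\xi|^2+|\xi'|^2\right)^{\frac{p_j-2}2}|\xi-\xi'|,\label{S2}
\end{align}
where $\nu>0$, $p_j>1$, $\mu_j\in[0,1]$, and $\mu_j>0$ if $p_j<2$. We write $V_{p,\mu}(\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}4}\xi$.

\begin{thm}\label{thm3}
Let $F$ satisfy \eqref{split}--\eqref{S2} and let $u\in L^\infty_\loc(\Omega,\R^N)$ be a local minimizer of \eqref{energy}. Then
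$$V_{p_j,\mu_j}(Du\,P_j)\in W^{1,2}_\loc(\Omega)\quad\text{for } j=1,\dots,k,\qquad\text{and}\qquad F(Du)|Du|^2\in L^1_\loc(\Omega).$$
If, in addition, $F$ satisfies \eqref{F2} and is of class $C^2$ with positive definite Hessian, then
$$\dim_{\mathcal H}\Sigma_u\le n-2 .$$
\end{thm}

The first part of Theorem \ref{thm3} does not use \eqref{F2}. For bounded vectorial minimizers of decomposable integrals, the higher integrability result of \cite{BF07a} requires $q\le2p+2$. In the scalar orthotropic case, higher differentiability was proved in \cite{BLPV} under restrictions on the exponents, in \cite{BB} when they are all at least $2$, and in \cite{BBL} when they are all at most $2$. For non autonomous scalar integrands see \cite{CPR}.

Let us describe the proofs. The gap enters partial regularity through the term $\fint_{B_r}|u-\ell|^qr^{-q}dx$, with $\ell$ affine, in the Caccioppoli inequality. This term is harmless at a point where $\osc_{B_r}u\le Mr$ for small $r$, and the main step is to show that almost every point is of this kind. For standard growth such a statement follows from the local maximum estimate \cite{Boj}, but for a large gap that estimate is false. We replace it with a De Giorgi lemma on ellipsoids determined by a high level $\lambda$ of $F$. Anisotropic scalings are familiar for sums of powers, see for instance \cite{LS}. Without doubling, however, the rescaled integrands do not obey uniform growth bounds, and the usual iteration loses a large power of $\lambda$. By using exponentially decaying weights and all their translates, we reduce the loss to a power of $\log\lambda$, which is compensated by the size of the ellipsoids.

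Theorems \ref{thm2} and \ref{thm3} rest on difference quotients and on interpolation with the $L^\infty$ bound. This is the method used for bounded minimizers by Choe \cite{Choe}, by Carozza, Kristensen and Passarelli di Napoli \cite{CKP} and, for sub-quadratic growth, by Clop, Gentile and Passarelli di Napoli \cite{CGP}. There, an integration by parts against the bounded map $u$ controls $\int|Du|^{p+2}$ by second derivatives. For Theorem \ref{thm3} we carry out this integration by parts through the Euler--Lagrange system. It then controls $\int F(Du)|Du|^2$, which absorbs the error terms for all exponents.

We do not know whether \eqref{F2} can be removed from Theorem \ref{thm1}, and we do not claim that the bound in Theorem \ref{thm2} is optimal.

Section \ref{sec2} contains notation and tools. The oscillation estimate is proved in Section \ref{sec3}, and Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

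\section{Preliminary results}\label{sec2}

The letter $c$ stands for positive constants whose value may change from line to line. For a matrix, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm, and $a\otimes z=az^T$. Balls without an indicated center are centered at the origin. We set
$$\osc_Eu=\operatorname*{ess\,sup}_{x,y\in E}|u(x)-u(y)|,\qquad\chi=\frac n{n-1}.$$
A \emph{cut-off function} is a compactly supported Lipschitz function $\eta$ with $0\le\eta\le1$. Expressions containing $D\eta/\eta$ are understood to vanish on $\{\eta=0\}$, where $D\eta=0$ almost everywhere. If $\eta=\zeta^q$ for a cut-off function $\zeta$, then
\begin{equation}\label{cut}
\eta\,|D\eta/\eta|^r\le\left(q\|D\zeta\|_{L^\infty}\right)^r\qquad\text{for }0\le r\le q .
\end{equation}

We need De Giorgi's iteration lemma with its rate of convergence.

\begin{lemma}\label{iter}
Let $C,b\ge1$, and let $Y_j\ge0$ be a finite or infinite sequence such that $Y_{j+1}\le(Cb^jY_j)^\chi$ and $Y_0\le\frac12(Cb^{n-1})^{-n}$. Then $Y_j\le2^{-\chi^j}$ for all $j$.
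\end{lemma}

\begin{proof}
Set $Z_j=(Cb^{j+n-1})^nY_j\ge Y_j$. Since $n+\chi=n\chi$, we have $Z_{j+1}\le Z_j^\chi$, and $Z_0\le\frac12$.
\end{proof}

The next inequality is a usual consequence of convexity, compare \cite{CMM}. It allows us to avoid the Euler--Lagrange system.

\begin{lemma}\label{comp}
Let $G\ge0$ be convex and let $v$ be a local minimizer of $\int G(Dv)\,dx$. For every cut-off function $\eta$ and every $g\in W^{1,1}_\loc$,
$$\int\eta\,G(Dv)\,dx\le\int\eta\,G\Big(Dg+(g-v)\otimes\frac{D\eta}\eta\Big)dx .$$
\end{lemma}

\begin{proof}
The gradient of $v+\eta(g-v)$ is $(1-\eta)Dv+\eta\,[Dg+(g-v)\otimes D\eta/\eta]$. Use minimality and convexity, and cancel the finite term $\int_{\supp\eta}(1-\eta)G(Dv)\,dx$.
\end{proof}

By the singular value decomposition, every $C\in\R^{N\times N}$ with $\|C\|\le1$ is a convex combination of orthogonal matrices. Hence a convex function $G$ satisfying \eqref{F2} also satisfies
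\begin{equation}\label{contr}
G(C\xi)\le G(\xi)+L\left(1+G(\xi)\right)^\beta\qquad\text{whenever }\|C\|\le1 .
\end{equation}

\subsection{Difference quotients and maximal functions}

For $h\in\R^n$ we write $\tau_hg(x)=g(x+h)-g(x)$, and for $0<\theta\le2$ we set
$$\|g\|_\theta^2=\int_{\R^n}|g|^2dx+\sup_{h\ne0}\,|h|^{-\theta}\int_{\R^n}|\tau_hg|^2dx .$$
Given an invertible matrix $S\in\R^{n\times n}$, let
$$\mathcal M_Sf(x)=\sup_{r>0}\fint_{x+SB_r}|f|\,dy .$$
A linear change of variables turns $\mathcal M_S$ into the Hardy--Littlewood operator. So $\mathcal M_S$ is of weak type $(1,1)$ and is bounded on $L^s$ for $s>1$, with constants independent of $S$. We need the same uniformity with respect to lower dimensional measures. As in \cite{Kin}, it comes from sublinearity and translation invariance.

\begin{lemma}\label{trace}
Let $0<\theta\le2$, $1\le t<2$ and $d>n-\theta$. Let $\sigma$ be a finite Borel measure with $\sigma(B_r(x))\le r^d$ for all balls, and let $g:\R^n\to\R^l$ satisfy $\|g\|_\theta<\infty$. Then
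\begin{equation}\label{traceest}
\int\left(\mathcal M_S|g|^t\right)^{\frac2t}d\sigma\le c(n,t,d,\theta)\,\|g\|_\theta^2
\end{equation}
for every $S$. Moreover, for $\sigma$-a.e.\ $x$ there is $y\in\R^l$ such that $\fint_{B_r(x)}|g-y|^t\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Put $\mathcal N_Sg=(\mathcal M_S|g|^t)^{1/t}$. This is the increasing limit of continuous functions $\Phi$, each of which is the maximum of $(\fint_{x+SB_r}|g|^t)^{1/t}$ over finitely many radii. Minkowski's inequality gives $|\tau_h\Phi|\le\mathcal N_S(\tau_hg)$. Since $2/t>1$, it follows that $\|\Phi\|_\theta\le c\|g\|_\theta$.

Let $\Phi_j(x)$ be the mean of $\Phi$ over the dyadic cube of side $2^{-j}$ containing $x$. Such a cube has $\sigma$-measure at most $c2^{-jd}$. Therefore $\int\Phi_0^2\,d\sigma\le c\|\Phi\|_\theta^2$ and
$$\int|\Phi_{j+1}-\Phi_j|^2d\sigma\le c\,2^{-jd}\,2^{2jn}\int_{|h|\le\sqrt n2^{-j}}\int_{\R^n}|\tau_h\Phi|^2dx\,dh\le c\,2^{-j(d+\theta-n)}\|\Phi\|_\theta^2 .$$
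As $\Phi_j\to\Phi$ everywhere, summation gives $\|\Phi\|_{L^2(\sigma)}\le c\|g\|_\theta$. Now \eqref{traceest} follows by monotone convergence.

Fix $\theta'\in(0,\theta)$ with $d>n-\theta'$. If $g_j$ are mollifications of $g$, then
$$\|\tau_h(g-g_j)\|_{L^2}^2\le4\min\left\{|h|^\theta\|g\|_\theta^2,\ \|g-g_j\|_{L^2}^2\right\},$$
so $\|g-g_j\|_{\theta'}\to0$. By \eqref{traceest}, along a subsequence, $\mathcal N_I(g-g_j)(x)\to0$ for $\sigma$-a.e.\ $x$. At such a point $|g_i(x)-g_j(x)|\le\mathcal N_I(g_i-g_j)(x)\to0$, so $g_j(x)$ has a limit $y$. Finally
$$\limsup_{r\to0}\Big(\fint_{B_r(x)}|g-y|^t\Big)^{\frac1t}\le\mathcal N_I(g-g_j)(x)+|g_j(x)-y|,$$
and the right-hand side tends to zero.
\end{proof}

\subsection{An auxiliary function}

For $p>1$ and $\mu\in[0,1]$, the map $V_{p,\mu}$ is a homeomorphism of $\R^{N\times n}$ with
\begin{equation}\label{Vinv}
|V_{p,\mu}^{-1}(y)|\le c\,\big(1+|y|^{\frac2p}\big).
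\end{equation}
We also use the standard estimate (see \cite{AF89,Giu})
\begin{equation}\label{V}
c^{-1}|V_{p,\mu}(\xi)-V_{p,\mu}(\xi')|^2\le\left(\mu^2+|\xi|^2+|\xi'|^2\right)^{\frac{p-2}2}|\xi-\xi'|^2\le c\,|V_{p,\mu}(\xi)-V_{p,\mu}(\xi')|^2 .
\end{equation}

\section{A preliminary oscillation estimate}\label{sec3}

In this section we prove the following result, which requires no ellipticity.

\begin{proposition}\label{lip}
Let $F$ be convex and satisfy \eqref{F1} and \eqref{F2}. Let $u\in L^\infty_\loc(\Omega,\R^N)$ be a local minimizer of \eqref{energy}, and let $B\Subset B'\Subset\Omega$ be balls. For every sufficiently large $\lambda$ there is an invertible matrix $S=S_\lambda$ with the following property. If $x_0\in B$ and
\begin{equation}\label{good}
\mathcal M_{S}\left(|Du|\mathbf 1_{B'}\right)(x_0)\le\lambda^{\frac1{2q}},
\end{equation}
then
\begin{equation}\label{liploc}
\limsup_{r\to0}\frac1r\osc_{B_r(x_0)}u<\infty .
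\end{equation}
In particular, \eqref{liploc} holds for almost every $x_0\in\Omega$.
\end{proposition}

We begin with three lemmas on rescaled minimizers. In all of them $G:\R^{N\times n}\to[0,\infty)$ is convex and satisfies \eqref{F2}, and the convex even function
$$\gamma(z)=\max_{a\in\R^N,\ |a|\le1}G(a\otimes z),\qquad z\in\R^n,$$
satisfies, with constants $\kappa\ge1$ and $\Lambda\ge2$,
\begin{equation}\label{gamma}
|z|\le\kappa\left(1+\gamma(z)\right),\qquad\gamma(z)\le\Lambda(1+|z|)^q .
\end{equation}
Furthermore, $v$ is a local minimizer of $\int G(Dv)\,dx$ in a ball, and $s:=|v|\le1$ there. We put $m=\frac1{1-\beta}$. The constants in the three lemmas depend only on $n,q,L,\beta$.

\begin{lemma}\label{level}
Let $\eta$ be a cut-off function and $W_\eta=\eta\left(1+\gamma(D\eta/\eta)\right)$. For $k>0$ and $0<\delta\le1$,
\begin{equation}\label{levelest}
\left|\{s>k+\delta\}\cap\{\eta\ge\tfrac12\}\right|^{\frac1\chi}\le\frac{c\,\kappa}{\delta^{m+1}}\int_{\{s>k\}}W_\eta\,dx .
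\end{equation}
\end{lemma}

\begin{proof}
On $\{s>k\}$ set $\omega=v/s$, $h=(s-k)^m$ and $h_1=ms(s-k)^{m-1}$, and let $h=h_1=0$ elsewhere. Let $t=\frac1{m+1}$, so that $t(h+h_1)\le1$. We compare $v$ with $\tilde v=(1-t\eta h)v$. Almost everywhere outside $\{s>k,\ \eta>0\}$ we have $D\tilde v=Dv$. On this set $Ds=Dv^T\omega$, and hence
$$D\tilde v=\left(1-t\eta h-t\eta h_1\right)Dv+t\eta h_1\,(I-\omega\otimes\omega)Dv+t\eta h\Big(-v\otimes\frac{D\eta}\eta\Big).$$
This is a convex combination. By \eqref{contr} and $|v|\le1$,
$$G(D\tilde v)\le G(Dv)-t\eta h\,G(Dv)+t\eta h_1L\left(1+G(Dv)\right)^\beta+t\eta h\,\gamma(D\eta/\eta).$$
Since $m-1=m\beta$, Young's inequality gives
$$h_1L\left(1+G(Dv)\right)^\beta\le mL\left[h\left(1+G(Dv)\right)\right]^\beta\le\tfrac12h\left(1+G(Dv)\right)+c .$$
The minimality of $v$ and the bound $h\le1$ now yield
\begin{equation}\label{cacc}
\int\eta h\left(1+G(Dv)\right)dx\le c\int_{\{s>k\}}W_\eta\,dx .
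\end{equation}
For $|a|\le1$ we have $a\otimes Ds=(a\otimes\omega)Dv$. So \eqref{contr} and \eqref{gamma} imply $|Ds|\le c\kappa(1+G(Dv))$ on $\{s>k\}$. Also $|D\eta|\le\kappa W_\eta$, by \eqref{gamma}. Consider
$$f=\eta\min\left\{(s-k-\tfrac\delta2)_+,\tfrac\delta2\right\}.$$
Since $h\ge(\delta/2)^m$ on $\{s>k+\frac\delta2\}$, we deduce from \eqref{cacc} that
$$\int|Df|\,dx\le\int_{\{s>k+\frac\delta2\}}\left(\eta|Ds|+|D\eta|\right)dx\le\frac{c\,\kappa}{\delta^m}\int_{\{s>k\}}W_\eta\,dx .$$
On the set in the left-hand side of \eqref{levelest} we have $f\ge\delta/4$. The Sobolev inequality $\|f\|_{L^\chi}\le c\|Df\|_{L^1}$ concludes the proof.
\end{proof}

The usual choice of cut-off functions gives a smallness threshold that is a power of $\Lambda$.

\begin{lemma}\label{crude}
There is $c_1\ge1$ such that, if $v$ is defined in $B_1$ and
$$\left|\{s>\tfrac3{16}\}\cap B_1\right|\le(c_1\kappa\Lambda)^{-n},$$
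then $s\le\frac14$ a.e.\ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $k_j=\frac14-2^{-j-4}$, $\rho_j=\frac12+2^{-j-2}$ and $Y_j=|\{s>k_j\}\cap B_{\rho_j}|$. Take $\eta=\zeta^q$, where $\zeta=1$ on $B_{\rho_{j+1}}$, $\zeta=0$ outside $B_{\rho_j}$ and $|D\zeta|\le2^{j+3}$. By \eqref{cut} and \eqref{gamma}, $W_\eta\le c\Lambda2^{jq}$. Thus \eqref{levelest} gives
$$Y_{j+1}\le\big(c\kappa\Lambda\,2^{j(m+1+q)}Y_j\big)^\chi .$$
If $c_1$ is large, Lemma \ref{iter} shows that $Y_j\to0$.
\end{proof}

The next lemma is the main point. Its threshold does not depend on $\Lambda$, and the price is only a logarithmic enlargement of the ball.

\begin{lemma}\label{key}
Assume that $\kappa=2\sqrt n$ and that $\gamma(z)\le1$ for $|z|\le1$. There are $\varepsilon_*>0$ and $c_*\ge1$ such that, if $v$ is defined in $B_R$ with $R=c_*\log^2\Lambda$, and
$$\left|\{s>\tfrac18\}\cap B_R\right|\le\varepsilon_*,$$
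then $s\le\frac14$ a.e.\ in $B_{R/2}$.
\end{lemma}

\begin{proof}
Let $A=2(q+\log_2\Lambda)$. For $y\in\R^n$ define
$$\zeta(x)=\Big(1-\frac{|x-y|}{2A}\Big)_+,\qquad\eta_y=\zeta^A .$$
Then $|D\eta_y|/\eta_y=\frac1{2\zeta}$, and $\eta_y\ge\frac12$ on $B_1(y)$ by Bernoulli's inequality. Where $\zeta\ge\frac12$, we have $W_{\eta_y}\le2\zeta^A$. Where $0<\zeta<\frac12$, \eqref{gamma} gives
$$W_{\eta_y}\le2\Lambda\zeta^{A-q}=2\zeta^{\frac A2}\,\Lambda\,\zeta^{\log_2\Lambda}\le2\zeta^{\frac A2}.$$
In both cases $W_{\eta_y}(x)\le2e^{-|x-y|/4}\le c\int_{B_1(x)}e^{-|z-y|/4}dz$. Since $W_{\eta_y}$ vanishes outside $B_{2A}(y)$, Fubini's theorem shows that, for every measurable set $E$,
\begin{equation}\label{uloc}
\int_EW_{\eta_y}\,dx\le c(n)\sup_{|z-y|\le2A+1}|E\cap B_1(z)| .
\end{equation}

Let $J$ be the least positive integer with $2^{-\chi^J}\le(c_1\kappa\Lambda)^{-n}$. Both $J$ and $A$ are at most $c\log\Lambda$. Hence we can fix $c_*$ so that the radii
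$$R_j=R-1-j(2A+1),\qquad0\le j\le J,$$
are all at least $R/2$. Set
$$k_j=\frac3{16}-2^{-j-4},\qquad Y_j=\sup_{|y|\le R_j}\left|\{s>k_j\}\cap B_1(y)\right| .$$
For $j<J$ and $|y|\le R_{j+1}$, the support of $\eta_y$ lies in $B_R$. By \eqref{levelest} and \eqref{uloc},
$$Y_{j+1}\le\big(c\,2^{j(m+1)}Y_j\big)^\chi,\qquad Y_0\le\varepsilon_*,$$
with $c$ independent of $\Lambda$. We choose $\varepsilon_*$ according to Lemma \ref{iter} and obtain $Y_J\le(c_1\kappa\Lambda)^{-n}$. Since $k_J<\frac3{16}$, Lemma \ref{crude} applies in every ball $B_1(y)$ with $|y|\le R/2$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lip}]
{\bf Step 1: normalization at level $\lambda$.}\\
Let $\varphi(z)=\max_{|a|\le1}F(a\otimes z)$ and $\lambda\ge2^qL$. The set $K=\{\varphi\le\lambda\}\subset\R^n$ is closed, convex and symmetric. By \eqref{F1}, it contains the ball of radius $\frac12(\lambda/L)^{1/q}$ and lies in the ball of radius $2L\lambda$. John's theorem \cite{John} provides a symmetric positive definite matrix $T$ such that
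$$T\overline B_1\subset K\subset\sqrt n\,T\overline B_1 .$$
Set $S=T^{-1}$. Then
\begin{equation}\label{TS}
\|T\|\le2L\lambda,\qquad\|S\|\le2\sqrt n\,(L/\lambda)^{\frac1q}.
\end{equation}
The integrand $G(\xi)=F(\xi T)/\lambda$ satisfies \eqref{F2} with the same $L$ and $\beta$, because $\lambda\ge1$. Its associated function is $\gamma(z)=\varphi(Tz)/\lambda$. Thus $\gamma(z)\le1$ for $|z|\le1$, $\gamma(z)\ge1$ for $|z|=\sqrt n$, and $\gamma(0)\le\frac12$. For $|z|\ge\sqrt n$, convexity gives
$$1\le\gamma\Big(\frac{\sqrt n\,z}{|z|}\Big)\le\frac12+\frac{\sqrt n}{|z|}\gamma(z).$$
Therefore \eqref{gamma} holds with $\kappa=2\sqrt n$ and, by \eqref{F1} and \eqref{TS}, with $\Lambda=(2L\lambda)^q$. Let $R=c_*\log^2\Lambda$, and note that $R\le c\log^2\lambda$.

\medskip\noindent
{\bf Step 2: decay of the oscillation.}\\
Let $x_0\in B$ satisfy \eqref{good}. Put $E_\rho=x_0+SB_{R\rho}$ and $\rho_0=1+\osc_{B'}u$. Since $R\|S\|\to0$ as $\lambda\to\infty$, we have $E_{\rho_0}\subset B'$ for large $\lambda$, uniformly in $x_0$. We claim that
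\begin{equation}\label{oscE}
\osc_{E_\rho}u\le\rho\qquad\text{for }\rho=2^{-i}\rho_0,\quad i=0,1,2,\dots
\end{equation}
This is clear for $i=0$. Assume that it holds for some $\rho$. Let $a$ be the mean of $u$ on $E_\rho$, and set
$$v(y)=\frac{u(x_0+\rho Sy)-a}\rho,\qquad y\in B_R .$$
Then $Dv=Du\,S$, so $v$ is a local minimizer for $G$. Moreover $|v|\le1$, and $v$ has mean zero. By Poincar\'e's inequality, \eqref{good} and \eqref{TS},
$$\left|\{|v|>\tfrac18\}\cap B_R\right|\le8\int_{B_R}|v|\,dy\le cR^{n+1}\|S\|\fint_{E_\rho}|Du|\,dx\le c\,(\log\lambda)^{2n+2}\lambda^{-\frac1{2q}} .$$
This is at most $\varepsilon_*$ if $\lambda$ is large, independently of $x_0$ and $\rho$. Lemma \ref{key} gives $|v|\le\frac14$ in $B_{R/2}$, whence $\osc_{E_{\rho/2}}u\le\rho/2$. This proves \eqref{oscE}. Since $E_\rho\supset B_{R\rho/\|T\|}(x_0)$, we obtain \eqref{liploc}.

Finally, by the weak type estimate, \eqref{good} fails only on a set of measure at most $c\lambda^{-1/(2q)}\int_{B'}|Du|\,dx$. Letting $\lambda\to\infty$ gives the last assertion.
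\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Theorem \ref{thm1} follows at once from Proposition \ref{lip}, Lebesgue's differentiation theorem and the criterion below. To prove the criterion we use the blow-up method, in the spirit of \cite{Ev,AG}, and we carry the bound on the oscillation along the iteration.

\begin{proposition}\label{reg}
Under the assumptions of Theorem \ref{thm1}, let $x_0\in\Omega$ satisfy \eqref{liploc} and
\begin{equation}\label{leb}
\lim_{r\to0}\fint_{B_r(x_0)}|Du-z_0|\,dx=0\qquad\text{for some }z_0\in U .
\end{equation}
Then $x_0\notin\Sigma_u$.
\end{proposition}

\begin{proof}
We may assume $q\ge2$. Fix $\alpha\in(0,1)$, and fix $\delta\in(0,1]$ such that $\{|z-z_0|\le2\delta\}\subset U$. Choose $M\ge16(|z_0|+1)$ such that $\osc_{B_{2r}(x_0)}u\le Mr$ for all small $r$. We will find $C_0\ge1$, $\theta\in(0,\frac14]$ and $\varepsilon_0\in(0,1]$ with the following property. If $\bar u$ is a local minimizer in $B_1$, $\ell$ is affine, $0<\varepsilon\le\varepsilon_0$ and
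\begin{equation}\label{hyp}
\osc_{B_1}\bar u\le M,\qquad|D\ell-z_0|\le\delta,\qquad\fint_{B_1}|\bar u-\ell|^2dx\le\varepsilon^2,
\end{equation}
then there is an affine map $\ell'$ with
\begin{equation}\label{dec}
|D\ell'-D\ell|\le C_0\varepsilon,\qquad\fint_{B_\theta}|\bar u-\ell'|^2dx\le\theta^{2+2\alpha}\varepsilon^2,
\end{equation}
and moreover
\begin{equation}\label{decosc}
\osc_{B_\theta}\bar u\le M\theta .
\end{equation}
In this proof the constants $c$ may depend on $F,z_0,\delta$ and $M$.

\medskip\noindent
{\bf Step 1: the Caccioppoli inequality.}\\
Assume \eqref{hyp}, and put $z=D\ell$ and $v=\bar u-\ell$. Then $|v|\le2M+1$, and $v$ is a local minimizer for the convex integrand
$$F_z(\xi)=F(z+\xi)-F(z)-\langle DF(z),\xi\rangle .$$
Taylor's formula for $|\xi|\le\delta$, together with convexity and \eqref{F1} for $|\xi|\ge\delta$, gives
\begin{equation}\label{Fz}
c^{-1}\min\{|\xi|^2,|\xi|\}\le F_z(\xi)\le c\left(|\xi|^2+|\xi|^q\right).
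\end{equation}
We apply Lemma \ref{comp} with $g=0$ and $\eta=\zeta^q$, where $\zeta=1$ on $B_{3/4}$. By \eqref{cut} and the bound on $|v|$,
\begin{equation}\label{cacc2}
\int_{B_{3/4}}\min\{|Dv|^2,|Dv|\}\,dx\le c\int_{B_1}\left(|v|^2+|v|^q\right)dx\le c\,\varepsilon^2 .
\end{equation}

\medskip\noindent
{\bf Step 2: the blow-up.}\\
Let $\bar u_k,\ell_k,\varepsilon_k$ satisfy \eqref{hyp}, with $\varepsilon_k\to0$. Set $v_k=\bar u_k-\ell_k$ and $w_k=v_k/\varepsilon_k$. Passing to a subsequence, we may assume $z_k=D\ell_k\to z$. Since
$$\left|D|v_k|^2\right|\le|v_k|^2+c\min\{|Dv_k|^2,|Dv_k|\},$$
estimate \eqref{cacc2} shows that both $w_k$ and $|w_k|^2$ are bounded in $W^{1,1}(B_{3/4})$. In particular $w_k$ is bounded in $L^{2\chi}(B_{3/4})$. So, along a subsequence, $w_k\to w$ strongly in $L^2(B_{3/4})$ and almost everywhere.

Let $a_k=Dw_k\mathbf 1_{\{|Dv_k|\le\sqrt{\varepsilon_k}\}}$. By \eqref{cacc2}, $a_k$ is bounded in $L^2(B_{3/4})$ and $\|Dw_k-a_k\|_{L^1(B_{3/4})}\le c\sqrt{\varepsilon_k}$. Hence $w\in W^{1,2}(B_{3/4})$ and $a_k\rightharpoonup Dw$ in $L^2$. With $\mathcal Q(\xi)=\frac12\langle D^2F(z)\xi,\xi\rangle$, the continuity of $D^2F$ and the inequality $F_{z_k}\ge0$ give
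\begin{equation}\label{low}
\varepsilon_k^{-2}F_{z_k}(Dv_k)\ge\mathcal Q(a_k)-o(1)|a_k|^2,
\end{equation}
where $o(1)$ is uniform in $x$.

Take $\eta=\zeta^q$ supported in $B_{3/4}$, with $\zeta=1$ on $B_{1/2}$, and take $g\in C^\infty(\R^n,\R^N)$. Lemma \ref{comp}, with $\varepsilon_kg$ in place of $g$, yields
$$\int\eta\,\varepsilon_k^{-2}F_{z_k}(Dv_k)\,dx\le\int\eta\,\varepsilon_k^{-2}F_{z_k}\Big(\varepsilon_k\Big[Dg+(g-w_k)\otimes\frac{D\eta}\eta\Big]\Big)dx .$$
By \eqref{cut} and \eqref{Fz}, the integrand on the right is at most
$$c_g\left(1+|w_k|^2+\varepsilon_k^{q-2}|w_k|^q\right)\le c_g\left(1+|w_k|^2\right),$$
because $\varepsilon_k|w_k|\le2M+1$. Thus it is equi-integrable. Using Vitali's theorem on the right and \eqref{low} on the left, we find
$$\int\eta\,\mathcal Q(Dw)\,dx\le\int\eta\,\mathcal Q\Big(Dg+(g-w)\otimes\frac{D\eta}\eta\Big)dx .$$
Since $|D\eta|^2/\eta$ is bounded, this extends by density to all $g\in W^{1,2}(B_{3/4})$. The choice $g=w+\psi$, with $\psi\in C_0^\infty(B_{1/2})$, shows that $w$ solves the constant coefficient elliptic system
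$$\operatorname{div}\left(D^2F(z)Dw\right)=0\qquad\text{in }B_{1/2}.$$
Recall that $\int_{B_{1/2}}|w|^2\le|B_1|$. By the interior estimates for such systems, the first order Taylor polynomial $\ell^*$ of $w$ at the origin satisfies
$$|D\ell^*|\le C_0,\qquad|w(x)-\ell^*(x)|\le C_0|x|^2\quad\text{in }B_{1/4}.$$
Here $C_0\ge1$ depends only on $n$, $N$ and the bounds for the eigenvalues of $D^2F$ on $\{|z-z_0|\le\delta\}$.

We now fix $\theta\le\frac14$, an integer power of $\frac12$, such that $C_0\theta^{1-\alpha}\le\frac12$. By the strong convergence of $w_k$, the map $\ell'=\ell_k+\varepsilon_k\ell^*$ satisfies \eqref{dec} for large $k$ in the subsequence. So there is no sequence of counterexamples with $\varepsilon_k\to0$. In other words, \eqref{hyp} implies \eqref{dec} if $\varepsilon_0$ is small.

\medskip\noindent
{\bf Step 3: the oscillation.}\\
Assume \eqref{hyp}, and suppose that $\osc_{B_\rho}\bar u\le M\rho$ for some $\rho\in[\theta,1]$. Let $a$ be the mean of $\bar u$ on $B_\rho$. The map
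$$v(y)=\frac{\bar u(\rho y)-a}{M\rho},\qquad y\in B_1,$$
satisfies $|v|\le1$ and is a local minimizer for $G(\xi)=F(M\xi)$. This integrand satisfies \eqref{F2}, and \eqref{gamma} holds with $\kappa=L^2$ and $\Lambda=LM^q$. If $\varepsilon_0\le\theta^{n+1}$, then
$$|\ell(0)-a|\le\fint_{B_\rho}|\bar u-\ell|\,dx\le\theta^{-n}\varepsilon\le\frac{M\rho}{16},\qquad|\ell-\ell(0)|\le\frac{M\rho}{16}\quad\text{in }B_\rho .$$
Hence $|v(y)|>\frac3{16}$ implies $|\bar u-\ell|(\rho y)>\frac{M\rho}{16}\ge\theta$, and so
$$\left|\{|v|>\tfrac3{16}\}\cap B_1\right|\le|B_1|\,\theta^{-n-1}\varepsilon_0 .$$
For $\varepsilon_0$ small enough, Lemma \ref{crude} gives $\osc_{B_{\rho/2}}\bar u\le M\rho/2$. Applying this for $\rho=1,\frac12,\dots,2\theta$, we get \eqref{decosc}.

\medskip\noindent
{\bf Step 4: the iteration.}\\
Fix $\varepsilon\le\varepsilon_0$ with $C_0\varepsilon\le(1-\theta^\alpha)\delta$. Let $\ell_0$ be the affine map with gradient $z_0$ and the same mean as $u$ on $B_{2r}(x_0)$. For small $r$ we have $|u-\ell_0|\le2Mr$ in this ball. By Poincar\'e's inequality and \eqref{leb}, we can fix $r$ so small that, for all $x\in B_r(x_0)$,
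$$\osc_{B_r(x)}u\le Mr,\qquad\fint_{B_r(x)}|u-\ell_0|^2\le c\,r^2\fint_{B_{2r}(x_0)}|Du-z_0|\le\varepsilon^2r^2 .$$
Put $r_i=\theta^ir$. We apply \eqref{dec} and \eqref{decosc} successively to the maps $y\mapsto u(x+r_iy)/r_i$, with $\theta^{i\alpha}\varepsilon$ in place of $\varepsilon$. This is possible because the slopes move from $z_0$ by at most $C_0\varepsilon\sum_i\theta^{i\alpha}\le\delta$. We obtain affine maps $\ell_{x,i}$ such that
$$\fint_{B_{r_i}(x)}|u-\ell_{x,i}|^2\le\varepsilon^2r^{-2\alpha}r_i^{2+2\alpha}\qquad\text{for all }x\in B_r(x_0),\ i\ge0 .$$
By Campanato's characterization, $u$ is of class $C^{1,\alpha}$ near $x_0$, and $Du(x_0)=z_0$. In particular, the hypotheses of the proposition hold at all points of a fixed neighbourhood of $x_0$. Repeating the argument at these points, for every $\alpha<1$, we conclude that $x_0\notin\Sigma_u$.
\end{proof}

For invariant integrands and bounded boundary data, no a priori assumption on the minimizer is needed.

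\begin{corollary}\label{dir}
Let $F\in C^2(\R^{N\times n})$ have positive definite Hessian and satisfy \eqref{F1}, and assume that $F(Q\xi)=F(\xi)$ for all $Q\in O(N)$. Let $u_0\in W^{1,1}(\Omega,\R^N)\cap L^\infty(\Omega,\R^N)$, and let $u$ be a minimizer of \eqref{energy} in $u_0+W^{1,1}_0(\Omega,\R^N)$ with finite energy. Then $u$ is bounded and $|\Sigma_u|=0$.
\end{corollary}

\begin{proof}
Let $\pi$ be the nearest point projection of $\R^N$ onto the closed ball of radius $\|u_0\|_{L^\infty}$. Then $\pi\circ u\in u_0+W_0^{1,1}$, and $D(\pi\circ u)=C(x)Du$ with $\|C(x)\|\le1$. As in \eqref{contr}, $F(C(x)Du)\le F(Du)$. Strict convexity forces $u=\pi\circ u$, and Theorem \ref{thm1} applies.
\end{proof}

\begin{remark}\label{sharp}
The set $\Sigma_u$ need not be empty. Mooney and Savin \cite{MS} constructed a Lipschitz map $u:\R^3\to\R^2$, not of class $C^1$, which is a minimizer for a smooth, uniformly convex integrand $F_1$ with bounded Hessian. We may take $F_1\ge0$. Let $F_0$ be the integrand in \eqref{model} with $p=2$, and let $F$ be a regularized maximum of $F_1$ and $aF_0-b$. If first $a$ and then $b$ are chosen large, then $F=aF_0-b$ outside a compact set, while $F=F_1$ near the range of $Du$. Thus $F$ satisfies \eqref{F1}, \eqref{F3} with $p=2$, and \eqref{F2} with $\beta=0$. The field $DF(Du)=DF_1(Du)$ is bounded and divergence free, so $u$ is a local minimizer for $F$.
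\end{remark}

\section{The size of the singular set: proof of Theorem \ref{thm2}}\label{sec5}

We first turn fractional differentiability into a bound on the dimension. Besides the non-Lebesgue points of $Du$, we have to control the points where \eqref{liploc} fails.

\begin{proposition}\label{dim}
Let the assumptions of Theorem \ref{thm1} hold with $U=\R^{N\times n}$. Suppose that $Du=\Psi(g)$, where $g\in L^2_\loc(\Omega,\R^l)$ and $\Psi$ is continuous with $|\Psi(y)|\le c(1+|y|^t)$ for some $t\in[1,2)$. Suppose also that there is $\theta\in(0,2]$ such that
$$\int_{\Omega'}|\tau_hg|^2dx\le c(\Omega')|h|^\theta$$
for every $\Omega'\Subset\Omega$ and all small $h$. Then $\dim_{\mathcal H}\Sigma_u\le n-\theta$.
\end{proposition}

\begin{proof}
Suppose not. Since $\Sigma_u$ is relatively closed, Frostman's lemma \cite[Theorem 8.8]{Mat} gives $d>n-\theta$, balls $B\Subset B'\Subset\Omega$, and a non-zero finite measure $\sigma$ supported in $\Sigma_u\cap B$ with $\sigma(B_r(x))\le r^d$ for all balls. Let $\zeta$ be a cut-off function in $\Omega$ equal to $1$ on $B'$. Then $\|\zeta g\|_\theta<\infty$, and
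$$\mathcal M_{S_\lambda}\left(|Du|\mathbf 1_{B'}\right)\le c\left(1+\mathcal M_{S_\lambda}|\zeta g|^t\right).$$
The constant in \eqref{traceest} does not depend on $S_\lambda$. So, by Chebyshev's inequality, the $\sigma$-measure of the set where \eqref{good} fails tends to zero as $\lambda\to\infty$. By Proposition \ref{lip}, \eqref{liploc} holds $\sigma$-almost everywhere.

For each $y\in\R^l$ and $\varepsilon>0$ we have $|\Psi(y')-\Psi(y)|\le\varepsilon+c(\varepsilon,y)|y'-y|^t$ for all $y'$. Hence the second part of Lemma \ref{trace} shows that \eqref{leb} also holds $\sigma$-almost everywhere. Proposition \ref{reg} then gives $\sigma(\Sigma_u)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $V=V_{p,1}$. By Taylor's formula, \eqref{F3} and \eqref{V},
\begin{equation}\label{mid}
F(\xi)+F(\xi')-2F\Big(\frac{\xi+\xi'}2\Big)\ge c^{-1}|V(\xi)-V(\xi')|^2 .
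\end{equation}
Taking $\xi'=0$, we see that $V(Du)\in L^2_\loc$ and $u\in W^{1,p}_\loc$.

Let $\eta=\zeta^q$ be a cut-off function in $\Omega$, and let $h\ne0$ be small. Interpolation with the $L^\infty$ bound gives
\begin{equation}\label{interp}
\int_{\supp\eta}|\tau_hu|^qdx\le c\int_{\supp\eta}|\tau_hu|^pdx\le c|h|^p,
\end{equation}
where from now on $c$ may depend on $u$ and $\eta$, but not on $h$. As in \cite{Sav}, we compare $u$ and $u_h=u(\cdot+h)$ with their average $\hat u=\frac12(u+u_h)$. To make room for the error due to $\eta$, we contract the average slightly. Let $\varepsilon=|h|^{p/q}<1$ and $g=(1-\varepsilon)\hat u$. Then
$$Dg+(g-u)\otimes\frac{D\eta}\eta=(1-\varepsilon)D\hat u+\varepsilon\Big(\frac{\tau_hu}{2\varepsilon}-\hat u\Big)\otimes\frac{D\eta}\eta .$$
Lemma \ref{comp}, convexity, \eqref{F1}, \eqref{cut} and \eqref{interp} yield
\begin{align*}
\int\eta F(Du)\,dx&\le\int\eta F(D\hat u)\,dx+c\,\varepsilon\int_{\supp\eta}\Big(1+\frac{|\tau_hu|^q}{\varepsilon^q}\Big)dx\\
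&\le\int\eta F(D\hat u)\,dx+c|h|^{\frac pq}.
\end{align*}
The same inequality holds with $u_h$ in place of $u$ on the left, since $u_h$ is a local minimizer too. Adding the two and using \eqref{mid}, we get
$$\int\eta\,|\tau_hV(Du)|^2dx\le c|h|^{\frac pq}.$$
In view of \eqref{Vinv}, Proposition \ref{dim} applies with $\Psi=V^{-1}$, $t=\max\{1,2/p\}$ and $\theta=p/q$.
\end{proof}

\section{The case of splitting integrands: proof of Theorem \ref{thm3}}\label{sec6}

We work directly with the minimizer. No approximation is needed, because the boundedness of $u$ makes all the test functions below admissible.

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $D_j\psi=D\psi\,P_j$, $V_j=V_{p_j,\mu_j}$ and $q=\max_jp_j$. By \eqref{S1} and \eqref{S2}, the fields $A_j(\xi)=Df_j(\xi)-Df_j(0)$ satisfy
\begin{equation}\label{Aj}
\langle A_j(\xi),\xi\rangle\ge c^{-1}|\xi|^{p_j}-c,\qquad|A_j(\xi)|\le L\left(\mu_j^2+|\xi|^2\right)^{\frac{p_j-1}2}.
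\end{equation}
It follows that $1+f_j(\xi)$ is comparable with $1+|\xi|^{p_j}$. So \eqref{F1} holds, with a larger $L$, and $D_ju\in L^{p_j}_\loc$. The Euler--Lagrange system
\begin{equation}\label{EL}
\sum_j\int\langle A_j(D_ju),D_j\psi\rangle\,dx=0
\end{equation}
holds for all compactly supported $\psi\in W^{1,1}$ such that $D_j\psi\in L^{p_j}$ for each $j$.

Let $\eta=\zeta^q$ be a cut-off function in $\Omega$, and let $h$ be small. The translate $u_h=u(\cdot+h)$ also solves \eqref{EL} near $\supp\eta$. Set
$$w=\tau_hu,\qquad H_j=\left(\mu_j^2+|D_ju|^2+|D_ju_h|^2\right)^{\frac12},\qquad E=1+\sum_jH_j^{p_j},$$
and consider the finite quantities
$$X=\sum_j\int\eta^2H_j^{p_j-2}|D_jw|^2dx,\qquad Y=\int\eta^2|w|^2E\,dx,\qquad Z=\int_{\supp\eta}|w|^2dx .$$
Constants may depend on $F$, $\eta$ and $u$, but not on $h$. Since $\mu_j>0$ whenever $p_j<2$, we have $H_j^{p_j-2}+H_j^{p_j-1}\le cE^{1-1/q}$. Moreover $|D\eta|^2+\eta|D\eta|\le c\,\eta^{2-2/q}$. Therefore H\"older's inequality gives
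\begin{equation}\label{err}
\sum_j\int|w|^2\left(|D\eta|^2H_j^{p_j-2}+\eta|D\eta|H_j^{p_j-1}\right)dx\le c\int|w|^2\left(\eta^2E\right)^{1-\frac1q}dx\le c\,Y^{1-\frac1q}Z^{\frac1q}.
\end{equation}

\medskip\noindent
{\bf Step 1: the difference quotient estimate.}\\
We subtract the systems for $u_h$ and $u$ and test with $\eta^2w$. By \eqref{S1} and \eqref{S2},
$$\nu X\le2L\sum_j\int\eta|D\eta|\,|w|\,H_j^{p_j-2}|D_jw|\,dx .$$
Young's inequality and \eqref{err} give
\begin{equation}\label{X}
X\le c\,Y^{1-\frac1q}Z^{\frac1q}.
\end{equation}

\medskip\noindent
{\bf Step 2: the interpolation inequality.}\\
We test the system for $u$ with $\psi=\eta^2|w|^2u$. This is admissible, because
$$D_j\psi=\eta^2|w|^2D_ju+2\eta^2(u\otimes w)D_jw+2\eta|w|^2\,u\otimes P_jD\eta$$
belongs to $L^{p_j}$. Likewise we test the system for $u_h$ with $\eta^2|w|^2u_h$. We add the two identities and use \eqref{Aj} and the boundedness of $u$, which gives
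$$Y\le cZ+c\sum_j\int\eta^2|w|H_j^{p_j-1}|D_jw|\,dx+c\sum_j\int\eta|D\eta|\,|w|^2H_j^{p_j-1}dx .$$
By the Cauchy--Schwarz inequality and \eqref{err},
$$Y\le cZ+cX^{\frac12}Y^{\frac12}+c\,Y^{1-\frac1q}Z^{\frac1q}.$$
Inserting \eqref{X} and applying Young's inequality, we find $Y\le cZ$, and then $X\le cZ$. Thus
\begin{equation}\label{main}
X+Y\le c\int_{\supp\eta}|\tau_hu|^2dx .
\end{equation}

\medskip\noindent
{\bf Step 3: square integrability of the gradient.}\\
We claim that $Du\in L^2_\loc$. It suffices to show that $\partial_eu=(D_ju)e\in L^2_\loc$ for every $j$ and every unit vector $e$ in the range of $P_j$. This is obvious if $p_j\ge2$, so let $p=p_j<2$. Suppose that, for some $a\in[0,1)$,
\begin{equation}\label{boot}
\|\tau_{te}u\|_{L^2(\Omega')}\le c(\Omega')\,t^a\qquad\text{for every }\Omega'\Subset\Omega\text{ and all small }t>0 .
\end{equation}
This is true for $a=0$. By H\"older's inequality and \eqref{main}, with $h=te$ and $\eta=1$ on $\Omega'$,
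$$\|\tau_{te}D_ju\|_{L^p(\Omega')}\le X^{\frac12}\Big(\int_{\Omega'}H_j^p\,dx\Big)^{\frac{2-p}{2p}}\le c\,t^a .$$
Since $\tau_{te}\tau_{te}u(x)=\int_0^t\tau_{te}D_ju(x+re)\,e\,dr$ and $\Omega'$ is arbitrary, we get $\|\tau_{te}\tau_{te}u\|_{L^p(\Omega')}\le ct^{1+a}$. Interpolating with the $L^\infty$ bound,
$$\|\tau_{te}\tau_{te}u\|_{L^2(\Omega')}\le c\,t^b,\qquad b=\frac{p(1+a)}2\ge a+p-1 .$$
Let $\omega(t)=t^{-1}\|\tau_{te}u\|_{L^2(\Omega')}$. The identity $2\tau_hu=\tau_{2h}u-\tau_h\tau_hu$ shows that
$$\omega(t)\le\omega(2t)+c\,t^{b-1}.$$
We sum this over dyadic scales. If $b>1$, then $\omega$ is bounded, and so $\partial_eu\in L^2_\loc$. If $b\le1$, then \eqref{boot} holds with every exponent below $b$, in particular with $a+\frac{p-1}2$. After finitely many repetitions the first case occurs, and the claim is proved.

\medskip\noindent
{\bf Step 4: conclusion.}\\
By Step 3, \eqref{main} and \eqref{V},
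$$\sum_j\int\eta^2|\tau_hV_j(D_ju)|^2dx+\int\eta^2F(Du)|\tau_hu|^2dx\le c|h|^2 .$$
Hence $V_j(D_ju)\in W^{1,2}_\loc$, and $F(Du)|Du|^2\in L^1_\loc$ by Fatou's lemma.

For the last assertion, note that $P=\sum_jP_j$ is invertible. With $g=(g_1,\dots,g_k)$ and $g_j=V_j(D_ju)$, we have
$$Du=\Psi(g),\qquad\Psi(y)=\sum_jV_j^{-1}(y_j)\,P^{-1}.$$
By \eqref{Vinv}, Proposition \ref{dim} applies with $\theta=2$ and $t=\max\{1,2/\min_jp_j\}<2$. It gives $\dim_{\mathcal H}\Sigma_u\le n-2$.
\end{proof}

The integrand in \eqref{model} is invariant under $O(N)$, and it has the form \eqref{split} with the projections $I$ and $e_i\otimes e_i$. Corollary \ref{dir} and Theorem \ref{thm3} therefore give the following statement for the model problem.

\begin{corollary}
Let $p,p_1,\dots,p_n>1$ be arbitrary, and let $u_0\in W^{1,1}(\Omega,\R^N)\cap L^\infty(\Omega,\R^N)$ have finite energy \eqref{model}. Then the minimizer of \eqref{model} in $u_0+W_0^{1,1}(\Omega,\R^N)$ is of class $C^{1,\alpha}_\loc$, for every $\alpha<1$, outside a relatively closed set of Hausdorff dimension at most $n-2$.
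\end{corollary}

\end{document}
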